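\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{\mathbb R}
\newcommand\Z{\mathbb Z}
\newcommand\cV{\mathcal V}
\newcommand\E{\operatorname{\mathbb E}}
\renewcommand\P{\operatorname{\mathbb P}}

\begin{document}
\title[Hitting times with restarts]{Hitting times with restarts:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A random walker in $\Z^d$ wants to get from $x$ to the origin, and may jump
back to $x$ free of charge whenever she likes. The least expected number of
steps that she needs is the \emph{grade} of $x$. Janson and Peres proved that
the grade is asymptotic to $2|x|^2\log|x|$ in the plane, where they also found
the second order term, and to an explicit multiple of $|x|^d$ when $d\ge3$.
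We prove these results, with the same error terms, by one short argument for
all $d\ge2$. It applies Doob's maximal inequality to a linear combination of
two classical martingales.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X_n)$ be an irreducible Markov chain on a countable set $\cV$, with
transition probabilities $p(x,y)$. A subscript on $\P$ or $\E$ indicates the
initial state.

Fix a starting state $x$ and a target $z$. A player watches the chain, and
after any move she may put it back at $x$ at no cost, basing her decision on
everything seen so far. The game ends at the first visit to $z$. The
\emph{grade} $\gamma(x,z)$ is the infimum, over her strategies, of the expected
total number of moves. This relative of the Gittins index was introduced by
Dumitriu, Tetali and Winkler; the description by restarts is
\cite[Theorem 6.1]{DTW}.

Our aim is a simple proof of the following two theorems of Janson and Peres
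\cite{JP}. Here $|x|$ is the Euclidean norm, and implicit constants depend only
on the dimension.

\begin{theorem}\label{T:Z2}
Let $\gamma_e$ be Euler's constant. The grade of simple random walk on $\Z^2$
satisfies
\[
\gamma(x,0)=2|x|^2\log|x|+(2\gamma_e+3\log2-1)|x|^2+O(|x|\log|x|),
\qquad |x|\ge2.
\]
\end{theorem}

\begin{theorem}\label{T:Zd}
Let $d\ge3$. Write $\omega_d$ for the volume of the unit ball in $\R^d$, and
$p_d$ for the probability that simple random walk on $\Z^d$ never revisits its
starting point. The grade of this walk satisfies
\[
\gamma(x,0)=\frac{\omega_d}{p_d}|x|^d+O(|x|^{d-1}).
\]
\end{theorem}

The leading terms had been predicted in a preprint of \cite{DTW}. The proof in
\cite{JP}, which is the only earlier one we know, starts from the potential
kernel $h$. It estimates the local variance of $h$, bounds that variance from
both sides by functions of $h$, and integrates the reciprocals of these bounds
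twice. This produces nonlinear functions $F$ for which $F(h(X_n))+n$ is a
submartingale or a supermartingale. The integrals are then evaluated
asymptotically, separately for $d=2$ and $d\ge3$.

None of these steps is needed below. With $h$ suitably normalized, we use the
function
\begin{equation}\label{fr}
f_r(y):=\omega_dr^d\,h(y)-|y|^2 .
\end{equation}
Away from the origin, a step of the walk lowers $f_r$ by exactly $1$ on
average. Up to a bounded error, $f_r$ is largest on the sphere of radius $r$.
If $x$ were an exact maximum, no restart could lower $f_r$, and $f_r(x)$ would
be a lower bound for the grade. The difficulty is that the player might gain
the bounded error at each of a great many restarts. We remove it by taking
$r=|x|-K$ for a large constant $K$. An attempt that does not reach the sphere
cannot succeed, while an attempt that does has already used $K$ moves, and
these pay for the error. The upper bound comes from $r=|x|+K$.

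The function \eqref{fr} is not new. Levine and Peres \cite[Section 2]{LP} used
its negative, and its Taylor expansion at radius $r$, to show that the
divisible sandpile is within bounded distance of a ball. They too convert a
bounded error in a function into a bounded error in a radius
\cite[Lemma 3.4]{LP}, and our argument adapts these ideas to the restart
problem. (See \cite{BPS} for the connection between that sandpile and optimal
stopping.) The proof uses no result of \cite{BPS,DTW,JP,LP}. Besides elementary
martingale theory, it needs only the classical expansions of the potential
kernel and the Green function, which are also the input in \cite{JP}.

Section~\ref{S:general} contains a criterion for bounding the grade of a Markov
chain, and in Section~\ref{S:lattice} we check it for $f_r$. The further
results of \cite{JP}, on general chains, Brownian motion and walks in a disk,
are not treated here.

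\section{A general criterion}\label{S:general}

Assume that only finitely many moves are possible from each state. A
\textbf{path} is a sequence $x_0,\dots,x_k$ with all $p(x_{n-1},x_n)>0$. The
\textbf{boundary} $\partial D$ of a set $D\subseteq\cV$ consists of the states
outside $D$ that can be reached from $D$ in one move.

\begin{theorem}\label{T:A}
Let $x\ne z$, and let $f:\cV\to\R$ satisfy
\begin{equation}\label{drift}
f(z)=0,\qquad \E_y f(X_1)=f(y)-1\quad\text{for all }y\ne z.
\end{equation}
\begin{enumerate}
\item[(i)] If $f\le M$ on $\cV$, and on every path $x=x_0,\dots,x_k=z$ there is
an index $n$ with $f(x_n)+n\ge M$, then $\gamma(x,z)\ge M$.
\item[(ii)] If $x$ belongs to a finite set $D$ such that $f\ge f(x)$ on
$\partial D$, then $\gamma(x,z)\le f(x)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Run the chain from $x$ without restarts, and let $T$ be the hitting time of
$z$. For any stopping time $\sigma\le T$, \eqref{drift} shows that
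\[
Y_n:=f(X_{n\wedge\sigma})+n\wedge\sigma
\]
is a martingale.

For the \textbf{lower bound} (i), we first show that if $\sigma$ is a.s.\
finite, then
\begin{equation}\label{attempt}
\E_x\sigma\ge M\,\P_x(X_\sigma=z).
\end{equation}
By monotone convergence, applied to $\sigma\wedge N$ as $N\to\infty$, we may
assume that $\sigma$ is bounded. Let $S:=\{X_\sigma=z\}$ and
$B:=\{\max_nY_n\ge M\}$. The assumption on paths gives $S\subseteq B$.
Moreover, $Y_\sigma=\sigma$ on $S$, and $Y_\sigma\le\sigma+M$ always. Doob's
maximal inequality (that is, optional sampling at the first $n$ with
$Y_n\ge M$) therefore gives
\[
M\,\P_x(B)\le\E_x(Y_\sigma\mathbf 1_B)\le\E_x\sigma+M\,\P_x(B\setminus S),
\]
which is \eqref{attempt}.

Now take any strategy whose total number of moves $\tau$ has finite mean. The
restarts cut the game into attempts. Let $\sigma_j$ be the length of the $j$th
attempt, or $0$ if there is none, and let $S_j$ be the event that this attempt
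is made and ends at $z$. Given all that precedes it, an attempt is a fresh copy
of the chain, run from $x$ until a finite stopping time that is at most $T$.
Hence $\E\sigma_j\ge M\,\P(S_j)$ by \eqref{attempt}. Almost surely exactly one
$S_j$ occurs, so summing over $j$ yields $\E\tau\ge M$.

For the \textbf{upper bound} (ii), let $\sigma\ge1$ be the first time that the
chain hits $z$ or leaves $D$, and let $q:=\P_x(X_\sigma=z)$. The martingale
property gives $\E_x(n\wedge\sigma)=f(x)-\E_xf(X_{n\wedge\sigma})$, where
$X_{n\wedge\sigma}$ lies in the finite set $D\cup\partial D$. Letting
$n\to\infty$, we see that $\E_x\sigma<\infty$ and
\[
1\le\E_x\sigma=f(x)-\E_xf(X_\sigma)\le f(x)-(1-q)f(x)=qf(x).
\]
In particular $q>0$. The strategy \emph{restart on leaving $D$} repeats this
attempt independently until it succeeds, so
\[
\gamma(x,z)\le\sum_{j\ge0}(1-q)^j\,\E_x\sigma=\frac{\E_x\sigma}{q}\le f(x).
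\qedhere
\]
\end{proof}

\begin{remark}
Part (ii) is a standard Lyapunov function bound, and the comparison of cost
with reward over stopping times in \eqref{attempt} is the usual ratio form of
the Gittins index \cite{Gittins}. What shortens the proof is the term $+n$ in
(i). Because of it, $f$ need not attain its maximum at $x$, as the function
constructed for the lower bound in \cite{JP} must.
\end{remark}

\begin{remark}
For simple random walk on $\Z$ with $z=0$, take $f(y)=(2|x|+1)|y|-y^2$. It is
maximal where $|y|$ equals $|x|$ or $|x|+1$, so both parts apply, with $M=f(x)$
and $D=\{y:|y|\le|x|\}$. This recovers the formula $\gamma(x,0)=|x|(|x|+1)$ of
\cite{DTW}.
\end{remark}

\section{The lattice: Proof of Theorems \ref{T:Z2} and \ref{T:Zd}}
\label{S:lattice}

Let $(X_n)$ be simple random walk on $\Z^d$, $d\ge2$, and put $\omega_2=\pi$.
We quote the following classical facts; see \cite[Sections 4.3 and 4.4]{LL},
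and also \cite{FU} for $d=2$. The potential kernel
\[
h(y):=\sum_{n=0}^\infty\bigl[\P_0(X_n=0)-\P_0(X_n=y)\bigr]
\]
satisfies $h(0)=0$ and $\E_yh(X_1)=h(y)$ for $y\neq0$. When $d\ge3$ we have
$h(y)=1/p_d-G(y)$, where $G>0$ is the Green function. Finally,
\begin{equation}\label{h}
h(y)=H(|y|)+O(|y|^{-d}),\qquad y\ne0,
\end{equation}
where, for $t>0$,
\[
H(t):=
\begin{cases}
\dfrac2\pi\Bigl(\log t+\gamma_e+\dfrac32\log2\Bigr),&d=2,\\[2ex]
\dfrac1{p_d}-\dfrac{2}{(d-2)\omega_d}\,t^{2-d},&d\ge3.
\end{cases}
\]
In both cases $H'(t)=2t^{1-d}/\omega_d$.

Every value of $h$ lies in the range of $H$, which is $\R$ for $d=2$ and
$(-\infty,1/p_d)$ for $d\ge3$. We may thus define $\rho(y)>0$ by
$H(\rho(y))=h(y)$. Solving \eqref{h} for $\rho$ gives
$\rho(y)=|y|\bigl(1+O(|y|^{-2})\bigr)$ as $|y|\to\infty$. Hence there is a
constant $c=c(d)>0$ such that for all $y\in\Z^d$, the origin included,
\begin{equation}\label{rho}
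\bigl|\rho(y)-|y|\bigr|\le c
\qquad\text{and}\qquad
\bigl|\rho(y)^2-|y|^2\bigr|\le c .
\end{equation}
Put $C:=d\,2^d(c+1)^2+c$ and $K:=C+c$.

Let $r\ge K$. Since $\E_y|X_1|^2=|y|^2+1$, the function $f_r$ in \eqref{fr}
satisfies \eqref{drift} with $z=0$. By \eqref{rho}, $f_r(y)$ is within $c$ of
$\varphi_r(\rho(y))$, where
\[
\varphi_r(t):=\omega_dr^dH(t)-t^2 .
\]
Write $\Phi(r):=\varphi_r(r)$. The derivative $\varphi_r'(t)=2r^dt^{1-d}-2t$
vanishes at $t=r$, so Taylor's formula gives
\[
\varphi_r(t)=\Phi(r)-\bigl(1+(d-1)(r/\xi)^d\bigr)(t-r)^2
\]
for some $\xi$ between $t$ and $r$. The factor multiplying $(t-r)^2$ is always
at least $1$. It is at most $d\,2^d$ when $|t-r|\le c+1$, because $c+1\le r/2$.
Taking $t=\rho(y)$, we obtain
\begin{align}
f_r(y)&\le\Phi(r)+c-(\rho(y)-r)^2 &&\text{for all }y\in\Z^d,\label{up}\\
f_r(y)&\ge\Phi(r)-C &&\text{if }\bigl||y|-r\bigr|\le1.\label{low}
\end{align}

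For the \textbf{lower bound}, let $|x|\ge2K$, and take $r=|x|-K$ and
$M=\Phi(r)+c$. Then $f_r\le M$ by \eqref{up}. On a path from $x$ to $0$, let
$x_n$ be the first point with $|x_n|\le r$. The steps have length $1$, so
$n\ge K$ and $|x_n|>r-1$. By \eqref{low},
\[
f_r(x_n)+n\ge\Phi(r)-C+K=M .
\]
Theorem~\ref{T:A}(i) gives $\gamma(x,0)\ge M\ge\Phi(r)$.

For the \textbf{upper bound}, let $x\ne0$, and take $r=|x|+K$ and
$D=\{y\in\Z^d:|y|\le r\}$. Then $r-\rho(x)\ge K-c=C$. Since $C^2\ge C+c$,
\eqref{up} and \eqref{low} show that
\[
f_r(x)\le\Phi(r)+c-C^2\le\Phi(r)-C\le f_r(y),\qquad y\in\partial D.
\]
Theorem~\ref{T:A}(ii) gives $\gamma(x,0)\le f_r(x)\le\Phi(r)$.

We have proved that the grade is always finite, and that
\begin{equation}\label{sandwich}
\Phi(|x|-K)\le\gamma(x,0)\le\Phi(|x|+K),\qquad |x|\ge2K.
\end{equation}
By the definition of $H$,
\[
\Phi(r)=
\begin{cases}
2r^2\log r+(2\gamma_e+3\log2-1)r^2,&d=2,\\[1ex]
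\dfrac{\omega_d}{p_d}\,r^d-\dfrac d{d-2}\,r^2,&d\ge3.
\end{cases}
\]
Changing $r$ by $K$ changes $\Phi(r)$ by $O(r\log r)$ when $d=2$, and by
$O(r^{d-1})$ when $d\ge3$; in the latter case also $r^2=O(r^{d-1})$. The
finitely many $x$ with $|x|<2K$ affect only the implicit constants, so
Theorems \ref{T:Z2} and \ref{T:Zd} follow from \eqref{sandwich}. \qed

\end{document}
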